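\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\An}{\mathsf{C}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dg}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title[Sampling and interpolation at every noncritical covolume]{Sampling and interpolation at every noncritical covolume in unimodular groups}
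\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enstad and Raum found necessary covolume conditions for sampling and interpolation in localized, translation invariant reproducing kernel Hilbert spaces on unimodular groups. We turn their conditions into a characterization that needs no localization. On every noncompact unimodular second-countable group, amenable or not, and for every invariant kernel, each admissible number below the critical covolume is the lower and upper covolume of a Delone set of sampling, and each number above it is that of a Delone set of interpolation. The stability bounds depend only on the prescribed and the critical covolume. Conversely, the necessary conditions already follow from almost sure uniqueness and minimality. The main tool is a rounding theorem of Kadison--Singer type for measure preserving equivalence relations.
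\end{abstract}

\maketitle

\section{Introduction}

Landau's theorem \cite{La} identifies a critical density which separates sets of sampling from sets of interpolation in Paley--Wiener spaces. Enstad and Raum \cite{ER} extended it to all unimodular, locally compact, second-countable (lcsc) groups $G$. They consider a nonzero reproducing kernel Hilbert space $\Hi$ of functions on $G$, with kernels $k_x$, such that
\begin{enumerate}[label=(\alph*)]
\item $\Hi$ is a closed subspace of $L^2(G)$ with the inherited norm;
\item $\Hi$ is invariant under left translations, possibly twisted by a continuous $2$-cocycle;
\item $\int_G\sup_{y\in xQ}|f(y)|^2\,dx<\infty$ for all $f\in\Hi$, where $Q$ is a compact identity neighborhood.
\end{enumerate}
With $d=\|k_e\|^2$, their main result \cite[Theorem 1.1]{ER} reads
\begin{equation}\label{eq:ER}
\Lambda\text{ sampling}\implies d\covol_+(\Lambda)\le1,\qquad
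\Lambda\text{ interpolating}\implies d\covol_-(\Lambda)\ge1 .
\end{equation}

The covolumes are defined as follows. By a \emph{stationary set} we mean a random locally finite set $P\subseteq G$ with left invariant law and finite \emph{density} $D$, where $\E|P\cap S|=D\,m(S)$ for Borel sets $S$ and $m$ is Haar measure. Its \emph{covolume} is $1/D$. The hull $\Omega(\Lambda)$ of a relatively separated set $\Lambda$ is the closure of its left translates in the Chabauty--Fell topology. Every invariant probability measure on $\Omega(\Lambda)\setminus\{\emptyset\}$ is the law of a stationary set, and $\covol_+(\Lambda)$ and $\covol_-(\Lambda)$ are the supremum and infimum of the resulting covolumes.

On a non-amenable group a hull may carry no invariant measure, and then \eqref{eq:ER} says nothing. Even when there are invariant measures, \eqref{eq:ER} leaves open whether $1/d$ is the true threshold, or whether some groups or kernels force a gap between sampling and interpolation. Our main theorem shows that there is never a gap, and it does so without (c). Recall that $\Lambda$ is a set of \emph{uniqueness} if no nonzero $f\in\Hi$ vanishes on it. We call $\Lambda$ \emph{minimal} if no $k_\lambda$, $\lambda\in\Lambda$, lies in the closed span of the others. These properties are weaker than sampling and interpolation, respectively.

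\begin{theorem}\label{thm:main}
Let $G$ be a noncompact unimodular lcsc group and let $\Hi$ satisfy \textup{(a)} and \textup{(b)}. Let $v>0$ satisfy $v\ge m(\{e\})$ and $dv\neq1$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $dv<1$;
\item some stationary set of covolume $v$ is almost surely a set of uniqueness;
\item some stationary set of covolume $v$ is almost surely a Delone set of sampling $\Lambda$ with $\covol_-(\Lambda)=\covol_+(\Lambda)=v$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item $dv>1$;
\item some stationary set of covolume $v$ is almost surely minimal;
\item some stationary set of covolume $v$ is almost surely a Delone set of interpolation $\Lambda$ with $\covol_-(\Lambda)=\covol_+(\Lambda)=v$.
\end{enumerate}
\end{enumerate}
Moreover, let $D=1/v$ and $0<A<(\sqrt D-\sqrt d)^2$. Then $(k_\lambda)_{\lambda\in\Lambda}$ can be taken to be a frame in \textup{(S3)}, and a Riesz sequence in \textup{(I3)}, with lower bound $A$ and with an upper bound that depends only on $d$, $D$ and $A$.
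\end{theorem}

The restriction $v\ge m(\{e\})$ matters only for discrete groups, where it says that no subset is denser than $G$. Compact groups have to be left out, since their covolumes are of the form $m(G)/|\Lambda|$.

The necessity part contains \eqref{eq:ER}, and it removes (c) from the second implication there; see Corollary \ref{cor:ER}. The sufficiency part shows that both constants in \eqref{eq:ER} are optimal for \emph{each individual} space. Thus, under the hypotheses of \cite{ER} and for noncompact nondiscrete $G$,
\[
(0,1/d)\subseteq\{\covol_+(\Lambda):\Lambda\text{ sampling}\}\subseteq[0,1/d],
\]
\[
(1/d,\infty)\subseteq\{\covol_-(\Lambda):\Lambda\text{ interpolating}\}\subseteq[1/d,\infty].
\]
Whether the value $1/d$ occurs depends on the space. It does for the Paley--Wiener space of an interval, and it does not for separated sets in the Bargmann--Fock space \cite{Se1}. In the sampling statement, almost sure uniqueness cannot be replaced by the sampling property of one set unless some localization is assumed; see Remark \ref{rem:loc}.

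\subsection{Relation to earlier work}

The closest results are due to Bownik and van Velthoven, who constructed frames \cite{BV1} and Riesz sequences \cite{BV2} whose Beurling density is within $\epsilon$ of the critical one. They work on metric measure spaces with large scale doubling and annular decay, which for groups is a polynomial growth setting. Apart from exponential and Gabor systems, their applications assume localized kernels. Theorem \ref{thm:main} allows exponential growth, non-amenability and arbitrary invariant kernels, and it prescribes the density exactly.

In the non-amenable case, Seip \cite{Se2} characterized sampling and interpolation for Bergman spaces of the disk by complex analysis. There are also converses to the density theorem for lattice orbits \cite{Be,EV}. In those the lattice is given and the generating vector is chosen. Here the kernel is given, and $G$ need not contain a lattice.

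\subsection{Proof techniques}

Without F{\o}lner sets one cannot first build a good set and then average to get an invariant measure. Every selection must be equivariant. We therefore select measurably on the transversal of a stationary set, using the rounding theorem of Section \ref{sec:rounding}. That theorem keeps one one-sided operator inequality with asymptotically no loss, together with any finite number of two-sided ones. The lossless inequality lets us approach the critical density. The two-sided inequalities force \emph{all} invariant measures on the hull to have the same density. Errors are allowed if they have small trace, and stationarity makes them vanish in a weak limit.

Several ideas are borrowed. Resolvent barriers and the expression $(\sqrt D-\sqrt d)^2$ come from \cite{BSS,SS}. Second order descent for a potential modeled on Lehner's formula \cite{Le} appears in the recent finite-dimensional algorithms for the theorem of Marcus, Spielman and Srivastava \cite{MSS}; see Kathuria \cite{Ka} and Ezeunala and Jiang \cite{EJ}. Taken alone, our two-sided inequalities are of the same nature as the paving conjecture of Popa and Vaes \cite{PV}, whose proof is announced in \cite{OA}. We do not use that result; what we need is the combination with the lossless inequality. Repeated halving goes back to \cite{NOU,FS}, and the use of selectors to obtain separation to \cite{Bo,BY}. The necessity proof is a dimension count in the tradition of \cite{Be,ER}.

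\subsection{Structure of the paper}

Section \ref{sec:stationary} sets up the operator algebra of a stationary set and proves the necessary conditions. The rounding theorem occupies Section \ref{sec:rounding}. Section \ref{sec:construction} constructs the point sets, and Section \ref{sec:examples} contains examples.

\subsection{Notation}

We fix a unimodular lcsc group $G$, a continuous normalized $2$-cocycle $\sigma$, and a space $\Hi\ne0$ satisfying (a) and (b) for the translations $L_\sigma(x)f(y)=\sigma(x,x^{-1}y)f(x^{-1}y)$. Then $k_x=L_\sigma(x)k_e$, so $x\mapsto k_x$ is continuous and $\|k_x\|^2=d$. Untwisted translation is denoted by $L_1$. We put $\Hi_0=\operatorname{span}\{k_x:x\in G\}$ and $\Sigma_P\varphi=\sum_{x\in P}\varphi(x)$.

\section{Stationary point sets}\label{sec:stationary}

This section collects the facts about stationary sets that we need and derives the necessary conditions from them.

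\subsection{The algebra of a stationary set}

We realize a stationary set of density $D$ as an equivariant Borel map $\omega\mapsto P(\omega)$ on a standard probability measure preserving $G$-space $(\Omega,\mu)$. After taking a product with a free action, we may assume that the action is free. The transversal $\Omega_0=\{\omega:e\in P(\omega)\}$ carries the transverse (or Palm) measure $\nu$. It has total mass $D$ and satisfies
\begin{equation}\label{eq:palm}
\int_\Omega\sum_{x\in P(\omega)}F(x,x^{-1}\omega)\,d\mu(\omega)=\int_{\Omega_0}\int_GF(x,\omega)\,dx\,d\nu(\omega),\qquad F\ge0 .
\end{equation}
The orbit relation restricts to a countable Borel equivalence relation $\Rel$ on $\Omega_0$, which preserves $\nu$ because $G$ is unimodular. See \cite{AM} and \cite[Proposition 4.3]{KPV}. The map $x\mapsto x^{-1}\omega$ identifies $P(\omega)$ with an $\Rel$-class. A Borel set $Z\subseteq\Omega_0$ defines the stationary subset $P_Z(\omega)=\{x\in P(\omega):x^{-1}\omega\in Z\}$.

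Let $\M_\sigma$ be the algebra of essentially bounded measurable fields of operators $Y_\omega$ on $\ell^2(P(\omega))$ that are equivariant for the unitaries $\delta_y\mapsto\sigma(x,y)\delta_{xy}$. This is a twisted von Neumann algebra of $\Rel$ in the sense of Feldman and Moore \cite{FM}. It contains $L^\infty(\Omega_0)$ as the diagonal operators, and it has the conditional expectation and faithful finite trace
\[
\dg(Y)(\omega)=\langle Y_\omega\delta_e,\delta_e\rangle,\qquad \tau(Y)=\int_{\Omega_0}\dg(Y)\,d\nu .
\]
Every partial Borel bijection with graph in $\Rel$ is implemented by a partial isometry in $\M_\sigma$. For $Y,Y'\in\M_\sigma$ the cocycle cancels in the product of matrix entries $Y(i,i')Y'(i',i)$. This product is therefore a function on $\Rel$. Its absolute row and column sums are at most $\|Y\|\|Y'\|$, so it defines an element of the untwisted algebra $\M_1$.

For self-adjoint $Y,Y'$ we write
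\[
Y\le_\delta Y'\quad\text{if}\quad Y\le Y'+T\text{ for some }T\ge0\text{ with }\tau(T)\le\delta .
\]
For $w\in L^2(G)$ put $\An_wf=(\langle f,L_\sigma(x)w\rangle)_{x\in P}$. If this is an essentially bounded field of operators $L^2(G)\to\ell^2(P)$, we set $V_w=(\An_w\An_w^*)^{1/2}\in\M_\sigma$. Then $\dg(V_w^2)=\|w\|^2$. If $w$ is supported in a symmetric set $U$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bessel}
\|\An_w\|^2\le\|w\|^2\sup_{y\in G}|P\cap yU| .
\end{equation}

\begin{lemma}\label{lem:transfer}
For $f\in\Hi_0\cup C_c(G)$ there is a constant $C_f$, independent of $P$, with the following properties.
\begin{enumerate}
\item $\int_G|\langle f,L_\sigma(x)g\rangle|^2\,dx\le C_f\|g\|^2$ for all $g\in L^2(G)$.
\item If $K$ is a bounded measurable equivariant field of operators $L^2(G)\to\ell^2(P)$, then $\E\|Kf\|^2\le C_f\tau(KK^*)$. If $K$ vanishes on $\Hi^\perp$, then $\E\|Kk_e\|^2=\tau(KK^*)$.
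\item If $h\in L^\infty(\Omega_0)$ is real, $\rho\ge0$ and $V_whV_w\le_\delta\rho$, then
\[
\E\Big(\sum_{x\in P(\omega)}h(x^{-1}\omega)|\langle f,L_\sigma(x)w\rangle|^2-\rho\|f\|^2\Big)_+\le C_f\delta .
\]
\end{enumerate}
For $f\in C_c(G)$ the three inequalities also hold with the trivial cocycle in place of $\sigma$.
\end{lemma}

\begin{proof}
(i) If $g'$ is the projection of $g$ onto $\Hi$, then $|\langle k_y,L_\sigma(x)g\rangle|=|g'(x^{-1}y)|$. By unimodularity, the integral for $f=k_y$ equals $\|g'\|^2$. This settles $f\in\Hi_0$. For $f\in C_c(G)$, Minkowski's inequality gives $C_f=\|f\|_1^2$.

(ii) Equivariance gives $K_\omega^*\delta_x=L_\sigma(x)K^*_{x^{-1}\omega}\delta_e$. By \eqref{eq:palm},
\[
\E\|Kf\|^2=\int_{\Omega_0}\int_G|\langle f,L_\sigma(x)K_\omega^*\delta_e\rangle|^2\,dx\,d\nu(\omega).
\]
Both claims now follow from (i) and its proof.

(iii) Use the polar decomposition $\An_w=V_wK$. If $V_whV_w\le\rho+T$, then $\An_w^*h\An_w\le\rho+K^*TK$. Apply (ii) to $T^{1/2}K$.
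\end{proof}

\subsection{Necessary density conditions}

\begin{theorem}\label{thm:necessary}
Let $P$ be a stationary set of density $D$.
\begin{enumerate}
\item If $P$ is almost surely a set of uniqueness, then $D\ge d$.
\item If $P$ is almost surely minimal, then $D\le d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction $f\mapsto f|_P$, on its maximal domain, is a closed operator $\Hi\to\ell^2(P)$. It depends measurably on $\omega$, since its graph is the orthogonal complement of the vectors $(-k_x,\delta_x)$, $x\in P$. It is almost surely densely defined, since $\E\,\Sigma_P|k_y|^2=Dd<\infty$ for each $y$ in a countable dense subset of $G$. Let $K$ be the partial isometry in its polar decomposition, extended by zero on $\Hi^\perp$. This is a measurable equivariant field, so $\E\|Kk_e\|^2=\tau(KK^*)$.

In case (i), $K$ is isometric on $\Hi$, and hence $d=\tau(KK^*)\le\tau(1)=D$. In case (ii), the range of the restriction operator contains every $\delta_x$. Hence $KK^*=1$ and $D=\E\|Kk_e\|^2\le d$.
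\end{proof}

\begin{corollary}\label{cor:ER}
Assume only \textup{(a)} and \textup{(b)}.
\begin{enumerate}
\item If $\Lambda$ is relatively separated and every nonempty element of $\Omega(\Lambda)$ is a set of uniqueness, then $d\covol_+(\Lambda)\le1$.
\item Every set of interpolation $\Lambda$ is separated and satisfies $d\covol_-(\Lambda)\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. In (ii), the open mapping theorem, applied with the graph norm, gives functions $f_\lambda\in\Hi$ of bounded norm with $f_\lambda|_\Lambda=\delta_\lambda$. So there is $c>0$ such that each $k_\lambda$ has distance at least $c$ from the span of the others. This property is translation invariant. By continuity of $x\mapsto k_x$, it forces separation and passes to Chabauty--Fell limits. Thus every element of $\Omega(\Lambda)$ is minimal.
\end{proof}

Under (c), every set of sampling satisfies the hypothesis of (i) by \cite[Theorem 3.9]{ER}. This recovers \eqref{eq:ER}.

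\subsection{Weak limits}

Let $W$ be an open symmetric identity neighborhood. A set is \emph{$W$-discrete} if $x^{-1}y\notin W$ for any two distinct elements $x,y$. These sets form a compact metrizable $G$-space $\mathcal S_W$, on which $P\mapsto\Sigma_P\varphi$ is continuous for $\varphi\in C_c(G)$; see \cite[Section 2.2]{ER}. Every sequence of $W$-discrete stationary sets therefore has a subsequence that converges in law to a $W$-discrete stationary set. Below, $o(1)$ denotes random variables tending to zero in probability.

\begin{lemma}\label{lem:limit}
Let $W$-discrete stationary sets $P_N$ converge in law to $P$.
\begin{enumerate}
\item If $\varphi\in L^1(G)$ is real and continuous and $a-o(1)\le\Sigma_{P_N}\varphi\le b+o(1)$, then $a\le\Sigma_P\varphi\le b$ almost surely.
\item Let $0\le A\le B$, and suppose that $A\|f\|^2-o(1)\le\Sigma_{P_N}|f|^2\le B\|f\|^2+o(1)$ for each $f\in\Hi_0$. Then almost surely $A\|f\|^2\le\Sigma_P|f|^2\le B\|f\|^2$ for all $f\in\Hi$.
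\item Suppose that for each precompact open $O\subseteq G$ the family $(k_x)_{x\in P_N\cap O}$ has lower Riesz bound $A-o(1)$. Then $(k_x)_{x\in P}$ almost surely has lower Riesz bound $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\varphi\in C_c(G)$ we have $\Sigma_{P_N}\varphi\to\Sigma_P\varphi$ in law. Moreover $\E|\Sigma_{P'}\varphi|\le C\|\varphi\|_1$ for all $W$-discrete stationary sets $P'$, with $C$ depending only on $W$. So convergence in law extends to integrable $\varphi$.

(ii) Apply (i) to $|f|^2$ for $f$ in a countable dense subset of $\Hi_0$. The upper bound extends to $\Hi$ by Fatou's lemma, and then the lower bound extends by continuity.

(iii) The set of $P'\in\mathcal S_W$ for which $(k_x)_{x\in P'\cap O}$ has lower Riesz bound $A-\epsilon$ is closed, because a violation persists when finitely many points of $O$ are moved slightly. By the portmanteau theorem, it contains $P$ almost surely. Let $\epsilon\to0$ and let $O$ exhaust $G$.
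\end{proof}

\section{A measurable rounding theorem}\label{sec:rounding}

Throughout this section a stationary set is fixed. Our aim is to replace a constant weight $t$ on $\Omega_0$ by an indicator function while keeping several operator inequalities.

\begin{theorem}\label{thm:round}
For $0\le j\le r$ let $V_j$ belong to $\M_\sigma$ or to $\M_1$, with $\dg(V_jV_j^*)\le b_j$. Let $b_j,\kappa_j>0$ for $j\ge1$. Suppose that $t,\bar u\in(0,1)$, $\alpha\in(0,1]$ and $\rho>0$ satisfy
\begin{equation}\label{eq:hyp}
t+\chi(\bar u)\frac{b_0}{\rho}\le\bar u,\qquad\text{where }\chi(u)=(1+\alpha)u(1-u)+\alpha .
\end{equation}
Then for every $\delta>0$ there is a Borel set $Z\subseteq\Omega_0$ such that
\begin{align}
V_0^*\one_ZV_0&\le_\delta\bar uV_0^*V_0+\rho,\label{eq:sharp}\\
\pm V_j^*(\one_Z-t)V_j&\le_\delta\kappa_jV_j^*V_j+10^6\alpha^{-4}2^jb_j/\kappa_j,\qquad1\le j\le r.\label{eq:crude}
\end{align}
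\end{theorem}

The algebra may depend on $j$. The proof uses the following passage from $\Omega_0$ to individual classes.

\begin{lemma}\label{lem:local}
Let $\Phi$ be a measurable function from $\Rel$ to the real $n\times n$ matrices, with bounded absolute row and column sums. Suppose that $\int\sum_{i'\sim i}\zeta(i)^{T}\Phi(i,i')\zeta(i')\,d\nu(i)\ge0$ for all bounded measurable $\zeta\colon\Omega_0\to\R^n$. Then, on almost every class, $\sum_{i,i'}\zeta(i)^T\Phi(i,i')\zeta(i')\ge0$ for all square summable $\zeta$.
\end{lemma}

\begin{proof}
By \cite{FM}, $\Rel$ is generated by a countable group of measure preserving transformations. Take elements $\phi_1,\dots,\phi_p$ of this group, vectors $c_1,\dots,c_p\in\mathbb Q^n$ and a Borel set $S$. For a finite partition of $S$, apply the hypothesis to $\sum_kc_k\one_{\phi_kS'}$ for each part $S'$, and add the results. This gives
\[
\int_S\sum_{i'}\sum_{k,l}c_k^T\Phi(\phi_ki,\phi_li')c_l\,d\nu(i)\ge0,
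\]
where $i'$ runs over the points equivalent to $i$ in the same part. Along refining partitions that separate points, dominated convergence leaves only the term $i'=i$. As $S$ is arbitrary, $\sum_{k,l}c_k^T\Phi(\phi_ki,\phi_li)c_l\ge0$ almost everywhere. There are countably many choices of the $\phi_k$ and $c_k$, and they yield a dense set of $\zeta$ on every class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
We index the one-sided inequalities by $-r\le j\le r$, putting $V_{-j}=V_j$, $b_{-j}=b_j$ and $\kappa_{-j}=\kappa_j$. For a number or function $s$, write $s^{(j)}=s$ if $j\ge0$ and $s^{(j)}=1-s$ if $j<0$. Put $B_0=\bar uV_0^*V_0+\rho$ and, for $j\ne0$,
\[
c_j=10^6\alpha^{-4}2^{|j|-1},\qquad B_j=(t^{(j)}+\kappa_j)V_j^*V_j+2c_jb_j/\kappa_j .
\]
We must find $Z$ with $V_j^*\one_Z^{(j)}V_j\le_\delta B_j$ for all $j$. Let $\theta\in(0,1)$ be small. Constants in $O(\cdot)$ do not depend on $\theta$.

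\textbf{Step 1: The functional.}
A \emph{state} consists of a measurable function $z=(s,(u_j)_j)\colon\Omega_0\to[0,1]^{2r+2}$ and projections $q_j$, each in the algebra of $V_j$, such that
\begin{equation}\label{eq:gap}
q_j(B_j-V_j^*u_jV_j)q_j\ge\tfrac\theta4q_j .
\end{equation}
The states form a complete metric space, with squared distance $\|z-z'\|_2^2+\sum_j\tau((q_j-q_j')^2)$. Let $X_j$ be the inverse of the left side of \eqref{eq:gap} in the corner cut out by $q_j$. Define
\[
Y_j=V_jX_jV_j^*,\qquad a_j=\dg(Y_j),\qquad \psi_0=\chi(u_0),\qquad\psi_j=c_j(2-s^2)\quad(j\neq0),
\]
\[
I=\{0<s<1,\ u_j>0\text{ for all }j\},\qquad I_j=I\cap\{u_j<1\},\qquad \Delta_j=s^{(j)}-u_j+\one_{I_j}\psi_ja_j .
\]
The set $I$ consists of the undecided points, and we shall make it small. With $\Theta(y)=y_+^3$, and with $z_k$ running over the coordinates of $z$, put
\[
F=\sum_j\Big(\int\Theta(\Delta_j)\,d\nu+\theta\tau(X_j)+\tau(1-q_j)\Big)+\theta\sum_k\int(3z_k-z_k^2)\,d\nu .
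\]
All terms are nonnegative. By \eqref{eq:gap} and the resolvent identity, $X_j$ and $a_j$ are $L^2$-continuous functions of the state. The conditions defining $I_j$ are open in $z$. Hence $F$ is lower semicontinuous by Fatou's lemma.

For small $\theta$, the choice $s=t$, $u_0=\bar u$, $u_j=\min\{1,t^{(j)}+\kappa_j\}$ for $j\ne0$, and $q_j=1$ is a state. It satisfies $a_0\le b_0/\rho$ and $a_j\le\kappa_j/(2c_j)$ for $j\neq0$. By \eqref{eq:hyp} and $\psi_j\le2c_j$, all $\Delta_j\le0$. So this state has $F=O(\theta)$.

\textbf{Step 2: A minimizer.}
We use the Borwein--Preiss principle \cite[Theorem 2.5.2]{BZ}. It says that if $F$ is lower semicontinuous and bounded below on a complete metric space, $\xi_*$ is a point with $F(\xi_*)<\infty$, and $\epsilon_n>0$, then there are points $\xi$ and $\xi_n$ such that $F(\xi)\le F(\xi_*)$ and $\xi$ minimizes $\widetilde F=F+\sum_n\epsilon_n\operatorname{dist}(\cdot,\xi_n)^2$. Take $\sum_n\epsilon_n=\theta/2$. From now on we work at the resulting state, where $F=O(\theta)$. As a function of $z$, the added term is a constant plus $\frac\theta2\|z-z^\circ\|_2^2$, where $z^\circ$ takes values in the cube.

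We claim that \eqref{eq:gap} holds with $\theta/2$ in place of $\theta/4$. Let $q'\le q_j$ be the spectral projection of its left side for $[\theta/4,\theta/2)$, and replace $q_j$ by $q_j-q'$. Then $X_j$ becomes $X_j-X_jq'$. So $\Delta_j$ does not increase, and $\theta\tau(X_j)$ drops by at least $2\tau(q')$. The remaining terms of $\widetilde F$ grow by at most $(1+\theta/2)\tau(q')$. Minimality gives $q'=0$, as claimed. In particular, uniformly small perturbations of $z$ inside the cube are again states.

Put $J=I\cap\{\Delta_j\le1\text{ for all }j\}$ and $J_j=J\cap I_j$. Then
\begin{equation}\label{eq:good}
\nu(I\setminus J)=O(\theta),\qquad\psi_ja_j\le2\ \text{ on }J_j .
\end{equation}

\textbf{Step 3: Derivatives.}
Keep the $q_j$ fixed and vary $z$ in a bounded real direction $(h,(g_j)_j)$, with $h$ supported in $J$ and $g_j$ in $J_j$. At first we require each varied coordinate to stay a positive distance from $0$ and $1$. The inequalities obtained below then extend to all such directions by dominated convergence. The sets $I_j$ do not change under a small variation. Neither does $\Theta(\Delta_j)$ outside $I_j$: nothing is varied off $I$, and on $I\setminus I_j$ we have $u_j=1$ and $\Delta_j\le0$. Put
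\[
\lambda_j=\one_{I_j}\Theta'(\Delta_j),\qquad R_j=\theta V_jX_j^2V_j^*+Y_j\lambda_j\psi_jY_j,\qquad p_j=\dg(R_j),
\]
\[
\dot a_j=\dg(Y_jg_jY_j),\qquad\beta_j=\dg(Y_jg_jY_jg_jY_j),\qquad Q_j(g_j)=\tau(R_jg_jY_jg_j).
\]
The derivative of $X_j$ is $X_jV_j^*g_jV_jX_j$. So the first two derivatives of $a_j$ are $\dot a_j$ and $2\beta_j$. With the weight $\lambda_j\psi_j$ held fixed, those of $\theta\tau(X_j)+\int\lambda_j\psi_ja_j$ are $\int p_jg_j$ and $2Q_j(g_j)$.

The last term of $F$ and the added term together have gradient $\theta(3-z_k-z_k^\circ)\ge\theta$ and second derivative $-\theta$ in each coordinate. Write $\psi_0'=\chi'(u_0)$ and $\psi_j'=-2c_js$ for $j\ne0$. The first derivative of $\widetilde F$ in $u_j$ vanishes on $J_j$, and therefore
\begin{equation}\label{eq:first}
p_0<\lambda_0(1-\psi_0'a_0)\ \text{ on }J_0,\qquad p_j<\lambda_j\ \text{ on }J_j\quad(j\ne0).
\end{equation}
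The second derivative is nonnegative, that is,
\begin{equation}\label{eq:second}
\sum_j\Phi_j+\sum_j\int_{I_j}\Theta''(\Delta_j)\ell_j^2-\theta\int h^2\ge0 .
\end{equation}
Here $\ell_j$ is the derivative of $\Delta_j$ on $I_j$, and for $j\neq0$
\begin{align*}
\ell_0&=h-g_0+\psi_0'a_0g_0+\psi_0\dot a_0,\\
\ell_j&=\pm h-g_j+\psi_j'a_jh+\psi_j\dot a_j,\\
\Phi_0&=2Q_0(g_0)+2\int\lambda_0\big(\psi_0'g_0\dot a_0-(1+\alpha)a_0g_0^2\big)-\theta\int g_0^2,\\
\Phi_j&=2Q_j(g_j)+2\int\lambda_j\big(\psi_j'h\dot a_j-c_ja_jh^2\big)-\theta\int g_j^2 .
\end{align*}
These forms are built from bounded diagonal factors and from the kernels $|Y_j(i,i')|^2$ and $\operatorname{Re}\big(R_j(i,i')Y_j(i',i)\big)$. By invariance of $\nu$ and Lemma \ref{lem:local}, \eqref{eq:second} holds on almost every class for all real square summable $h,g_j$ with the stated supports. There, integrals are replaced by sums and $\tau$ by the usual trace $\Tr$. From now on the forms are read on a class. The Cauchy--Schwarz inequality and the definition of $R_j$ give
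\begin{equation}\label{eq:CS}
\dot a_j^2\le a_j\beta_j,\qquad 0\le\sum\lambda_j\psi_j\beta_j\le Q_j(g_j).
\end{equation}
We also regard $Q_j$ as a positive real matrix in $\one_{J_j}\M_1\one_{J_j}$. Its diagonal is $p_ja_j$.

In the next two steps we find, for each $j$, a bounded function $N_j\ge\theta/2$ and a real projection $\Pi_j\le\one_{J_j}$ in $\M_1$ such that
\begin{equation}\label{eq:neg}
\ell_j=0\text{ on }I_j\ \text{ and }\ \Pi_jN_j^{1/2}g_j=0\quad\implies\quad\Phi_j\le0,\text{ strictly if }g_j\ne0 .
\end{equation}
Within each step we drop the index $j$ from functions, matrices and constants.

\textbf{Step 4: The indices $j\ne0$.}
We have $|\psi'|\le2c\le2\psi$. By \eqref{eq:CS}, $2|\psi'h\dot a|\le cah^2+4\psi\beta$, and so
\[
\Phi_j\le6Q(g)-\sum c\lambda ah^2-\theta\sum g^2 .
\]
Assume that $\ell_j=0$. On $J_j$ we have $g=(\pm1+\psi'a)h+\psi\dot a$, where $|\pm1+\psi'a|\le5$ and $c\psi a^2\le4$ by \eqref{eq:good}. Hence $c\lambda ag^2\le50c\lambda ah^2+8\lambda\psi\beta$. It follows that
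\[
\Phi_j\le7Q(g)-\sum Ng^2,\qquad N=c\lambda a/50+\theta .
\]
Let $\Pi_j$ be the spectral projection of $7N^{-1/2}QN^{-1/2}$ for $[1,\infty)$. Then \eqref{eq:neg} holds, and \eqref{eq:first} gives
\begin{equation}\label{eq:indj}
\tau(\Pi_j)\le\int_{J_j}\frac{7pa}{N}\,d\nu\le\frac{350}{c_j}\nu(J).
\end{equation}

\textbf{Step 5: The index $j=0$.}
Put $N=(1+\alpha)\lambda a+\theta/2$, and let $K(i,i')=\lambda(i)\psi'(i)|Y(i,i')|^2$ for $i,i'\in J_0$. Then $\Phi_0=2\langle(Q+K-N)g,g\rangle$. Write $\widetilde Q=N^{-1/2}QN^{-1/2}$ and $\widetilde K=N^{-1/2}KN^{-1/2}$. Let $\Pi_0$ be the spectral projection of $\widetilde Q+\frac12(\widetilde K+\widetilde K^*)$ for $[1,\infty)$. Again \eqref{eq:neg} holds.

To estimate $\tau(\Pi_0)$, note that the diagonal of $Q+K$ is $pa+\lambda\psi'a^2\le\lambda a$ by \eqref{eq:first}. Thus
\[
\tau(\widetilde Q+\widetilde K)\le\nu(J_0)/(1+\alpha).
\]
Since $\psi\ge\alpha$ and $|\psi'|\le2$, for $i'\in J_0$ we have
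\[
\alpha\lambda(i')a(i')^2\le\alpha\sum_i\lambda(i)|Y(i,i')|^2\le p(i')<\lambda(i')(1+2a(i')).
\]
It follows that $a\le3/\alpha$ and $p\le7\lambda/\alpha$ on $J_0$. Using $|Y(i,i')|^2\le a(i)a(i')$ and $\lambda a\le N$, we obtain
\[
\sum_i\widetilde K(i,i')^2\le\frac{4a(i')}{N(i')}\sum_i\lambda(i)|Y(i,i')|^2\le\frac{4a(i')p(i')}{\alpha N(i')}\le\frac{28}{\alpha^2}.
\]
Suppose that $\nu(J_0)>0$ and write $\tau(\Pi_0)=(1-y)\nu(J_0)$ with $y\in[0,1]$. As $\widetilde Q\ge0$, the Cauchy--Schwarz inequality for $\tau$ gives
\[
\tau(\Pi_0)\le\tau(\widetilde Q+\widetilde K)+\big|\tau((\one_{J_0}-\Pi_0)\widetilde K)\big|\le\Big(\frac1{1+\alpha}+\frac{\sqrt{28y}}\alpha\Big)\nu(J_0).
\]
Hence $\alpha/2\le y+\sqrt{28y}/\alpha\le7\sqrt y/\alpha$, so $y\ge\alpha^4/200$. In all cases
\begin{equation}\label{eq:ind0}
\tau(\Pi_0)\le(1-\alpha^4/200)\nu(J).
\end{equation}

\textbf{Step 6: Counting dimensions and rounding.}
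By \eqref{eq:second} and \eqref{eq:neg}, the map
\[
(h,(g_j)_j)\longmapsto\big(\one_{I_j}\ell_j,\ \Pi_jN_j^{1/2}g_j\big)_j
\]
is injective on almost every class. It is given by a matrix with entries in $\M_1$, and the left and right support projections of such a matrix have the same trace. Therefore
\[
\nu(J)+\sum_j\nu(J_j)\le\sum_j\nu(I_j)+\sum_j\tau(\Pi_j).
\]
We have $\sum_{j\ne0}350/c_j\le\alpha^4/400$. So \eqref{eq:indj} and \eqref{eq:ind0} yield $\alpha^4\nu(J)/400\le(2r+1)\nu(I\setminus J)$. By \eqref{eq:good}, $\nu(I)=O(\theta)$.

Let $Z=\{s>1/2\}$. Off $I$, either $s\in\{0,1\}$, or $u_j=0$ and $s^{(j)}=\Delta_j$ for some $j$. Hence $|\one_Z-s|\le\one_I+\sum_j(\Delta_j)_+$. Since $F=O(\theta)$, the bounded functions $e_j=|\one_Z-s|+(\Delta_j)_+$ tend to zero in $L^1(\nu)$ as $\theta\to0$. They satisfy $\one_Z^{(j)}\le u_j+e_j$.

The operators $S_j=V_j^*u_jV_j-B_j$ are bounded independently of $\theta$, and $q_jS_jq_j\le0$. Consequently
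\[
V_j^*\one_Z^{(j)}V_j\le B_j+V_j^*e_jV_j+|S_j-q_jS_jq_j| .
\]
The last two terms have total trace at most $b_j\|e_j\|_1+2\|S_j\|\tau(1-q_j)$. This is below $\delta$ when $\theta$ is small.
\end{proof}

We also need a halving statement that respects a pairing. Put $\gamma_j=10^7\cdot4^j$.

\begin{corollary}\label{cor:half}
Let $V_j,b_j,\kappa_j$, $1\le j\le r$, be as in Theorem \ref{thm:round}. Let $\iota$ be a Borel involution of a Borel set $Z\subseteq\Omega_0$, with graph in $\Rel$. For every $\delta>0$ there is a Borel set $Z'\subseteq Z$, containing exactly one point of each two-point orbit of $\iota$, such that
\[
\pm V_j^*(2\one_{Z'}-\one_Z)V_j\le_\delta\kappa_jV_j^*\one_ZV_j+\gamma_jb_j/\kappa_j,\qquad1\le j\le r.
\]
\end{corollary}

\begin{proof}
Let $S$ be a Borel set of representatives of the $\iota$-orbits, and let $S'$ be its non-fixed part. In the algebra of $V_j$, choose a partial isometry $U_j$ implementing $\iota\colon S'\to\iota S'$. Apply Theorem \ref{thm:round} with $t=1/2$, $\alpha=1$, $V_0=0$, $b_0=0$, $\bar u=1/2$ and $\rho=1$. Place the operators $\one_SV_j$ and $U_j^*V_j$ at positions $2j-1$ and $2j$, both with parameter $\kappa_j/2$. If $Z''$ is the resulting set, put $Z'=(Z''\cap S)\cup\iota(S'\setminus Z'')$. Then
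\[
\one_{Z'}-\tfrac12\one_Z=\one_S(\one_{Z''}-\tfrac12)-U_j(\one_{Z''}-\tfrac12)U_j^*,\qquad\one_S+U_jU_j^*=\one_Z .
\]
The claim follows by adding the two estimates, each taken with error $\delta/4$.
\end{proof}

\section{Sets of sampling and interpolation with prescribed covolume}\label{sec:construction}

In this section $G$ is noncompact. We first build a separated, nearly tight stationary frame, and then thin it to the required density.

\subsection{Test functions}

The following functions will control the density of every invariant measure on the hull.

\begin{lemma}\label{lem:test}
For each $j\ge3$ there are $f_j,w_j\in C_c(G)$ with $\|f_j\|=1$ and $\|w_j\|^2\le16^{-j}$ such that $\varphi_j=|\langle f_j,L_1(\cdot)w_j\rangle|^2\in C_c(G)$ has integral $1$.
\end{lemma}

\begin{proof}
We have $\langle f,L_1(\cdot)w\rangle=f*w^*$, where $w^*(x)=\overline{w(x^{-1})}$. If $\|f*w^*\|\le C\|f\|\|w\|$ held on $C_c(G)$, then $L^2(G)$ would be closed under convolution. This happens only for compact groups \cite{Sa}. So the ratio is unbounded, and it remains to rescale.
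\end{proof}

We fix these functions. The operators $V_{w_j}$ with $j\ge2$ will always be formed with the trivial cocycle.

\subsection{Nearly tight stationary frames}

\begin{proposition}\label{prop:tight}
Let $\eta\in(0,1)$, let $D>0$ satisfy $Dm(\{e\})<1$, and put $n_0=\max\{D,240\gamma_1d/\eta^2\}$. There are $n\in(D,2n_0]$, a constant $C$, a neighborhood $W$ and a $W$-discrete stationary set $P$ such that almost surely
\begin{gather*}
(1-\eta)n\|f\|^2\le\Sigma_P|f|^2\le(1+\eta)n\|f\|^2\quad(f\in\Hi),\\
|\Sigma_P\varphi_j-n|\le C2^{-j}\quad(j\ge3).
\end{gather*}
\end{proposition}

\begin{proof}
\textbf{Step 1: Repeated halving.}
Starting from $Z_N=\Omega_0$, use Corollary \ref{cor:half} to choose $Z_N\supseteq Z_{N-1}\supseteq\dots\supseteq Z_0$. Suppose that, in passing from $Z_l$ to $Z_{l-1}$, the operator $V_j$ is given the parameter $\kappa2^{-l/2}$, where $\kappa\le1$. Then $S_l=2^{-l}V_j^*\one_{Z_l}V_j$ satisfies
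\[
\pm(S_{l-1}-S_l)\le_\delta2^{-l/2}(\kappa S_l+\gamma_jb_j/\kappa).
\]
Since $\sum_{l\ge1}2^{-l/2}<3$, we get
\begin{equation}\label{eq:iterate}
(1-3\kappa)S_N-3\gamma_jb_j/\kappa\ \le_\delta\ S_0\ \le_\delta\ e^{3\kappa}(S_N+3\gamma_jb_j/\kappa).
\end{equation}
Here and below $\delta$ may change from line to line. It can be made arbitrarily small once $N$ and the operators are fixed. Deleting a set of arbitrarily small measure from some $Z_l$ along the way changes $S_l$ by a positive operator of arbitrarily small trace, and so does not affect \eqref{eq:iterate}.

\textbf{Step 2: The initial set.}
Until Step 5, assume that $G$ is not discrete, and take $n=2n_0$. Put $\gamma=e^3(1+3\gamma_2)$ and fix an integer $l_0\ge8(\gamma+1)$. Choose a precompact open symmetric identity neighborhood $U$ with $n\,m(U^2)\le2^{-l_0-1}$, and a unit vector $w_2\in C_c(G)$ supported in $U$. Let
\[
W=\{x:|\langle L_1(x)w_2,w_2\rangle|>1/2\}.
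\]
For $N>l_0$, take a Poisson process on $G$ of density $2^Nn$. Delete every point $x$ for which $xU^2$ contains more than $2^{N-l_0}$ of its points, and call the result $P^N$. Then $|P^N\cap yU|\le2^{N-l_0}$ for all $y\in G$.

Seen from a typical point $x$, the number of other points in $xU^2$ is Poisson with mean at most $2^{N-l_0-1}$. So the deleted proportion tends to zero. The Poisson process is a superposition of $2^N$ independent processes of density $n$. Hence the law of large numbers gives
\begin{equation}\label{eq:LLN}
2^{-N}\Sigma_{P^N}\varphi=n\int_G\varphi\,dx+o(1),\qquad\varphi\in L^1(G).
\end{equation}

Choose $w_1\in C_c(G)$, depending on $N$, with $\|w_1\|^2\le2d$ and $\|w_1-k_e\|\le4^{-N}$. By Lemma \ref{lem:transfer}(i), for each $f\in\Hi_0$,
\begin{equation}\label{eq:replace}
\E\sum_{x\in P^N}\Big||\langle f,L_\sigma(x)w_1\rangle|^2-|f(x)|^2\Big|=O(2^{-N}).
\end{equation}
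We carry out Step 1 on the transversal of $P^N$ with $V_j=V_{w_j}$, $1\le j\le N$. These operators are bounded by \eqref{eq:bessel}. For $j=1$ use $b_1=2d$ and $\kappa=\eta/20$. For $j\ge3$ use $b_j=16^{-j}$ and $\kappa=2^{-j}$. The operator $V_2$ and the involutions serve to enforce separation, as we explain next.

\textbf{Step 3: Separation.}
For $l>l_0$ use the trivial involution, and give $V_2$ the parameter $2^{-(l-l_0)/2}$, with $b_2=1$. By \eqref{eq:bessel}, $2^{l_0-N}V_2^2\le1$. So \eqref{eq:iterate}, with shifted levels, gives $V_2\one_{Z_{l_0}}V_2\le\gamma+T$, where $T\ge0$ has arbitrarily small trace. Multiply by $V_2$ on both sides and take diagonals. Matrix entries of $V_2^2$ at points $x,y$ with $x^{-1}y\in W$ have modulus greater than $1/2$. Hence, almost everywhere on $\Omega_0$,
\[
\tfrac14|P^N_{Z_{l_0}}\cap W|\le\dg(V_2^2\one_{Z_{l_0}}V_2^2)\le\gamma+\dg(V_2TV_2).
\]
Delete from $Z_{l_0}$ the exceptional null set and the set where $\dg(V_2TV_2)>1$. The latter has measure at most $\|V_2\|^2\tau(T)$.

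On the remaining set, join $\omega$ and $x^{-1}\omega$ whenever $x\in W\setminus\{e\}$. This Borel graph has degree at most $4(\gamma+1)$. A Borel graph of degree at most $k$ has a Borel proper coloring with $k+1$ colors \cite[Proposition 4.6]{KST}. Applied to the line graph, this partitions the edges into Borel matchings numbered $1,\dots,l_0$. For $l\le l_0$, replace $V_2$ by zero and use the involution that exchanges the ends of those edges of matching $l$ that lie in $Z_l$. No edge survives in $Z_0$. Thus $P_N=P^N_{Z_0}$ is $W$-discrete.

\textbf{Step 4: Passing to the limit.}
Arrange that $\delta\le1/N$ in \eqref{eq:iterate}. For $j=1$ we have $3\gamma_1b_1/\kappa\le\eta n/2$, and also $e^{3\eta/20}(1+\eta/2)\le1+\eta$. Lemma \ref{lem:transfer}(iii), \eqref{eq:LLN} and \eqref{eq:replace} therefore give
\[
(1-\eta)n\|f\|^2-o(1)\le\Sigma_{P_N}|f|^2\le(1+\eta)n\|f\|^2+o(1),\qquad f\in\Hi_0 .
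\]
For $j\ge3$ we have $3\gamma_jb_j/\kappa=3\cdot10^7\cdot2^{-j}$. The same argument with $f=f_j$ gives $|\Sigma_{P_N}\varphi_j-n|\le C2^{-j}+o(1)$ as $N\to\infty$, where $C$ depends only on $n$. Since $W$ does not depend on $N$, Lemma \ref{lem:limit} completes the proof for nondiscrete $G$.

\textbf{Step 5: Discrete groups.}
Take $W=\{e\}$ and start from the stationary set $G$, for which $\Sigma_G\varphi=\int\varphi\,dx/m(\{e\})$. Let $N_0\ge0$ be least with $n=2^{-N_0}/m(\{e\})\le2n_0$. If $N_0=0$, then $P=G$ works. Otherwise $n>n_0$. In that case perform $N_0$ halvings with trivial involutions, $w_1=k_e$, $V_2=0$, the vectors $w_3,\dots,w_N$, and $\delta\le1/N$. Then conclude as in Step 4.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (S3)$\Rightarrow$(S2) and (I3)$\Rightarrow$(I2) are trivial. Theorem \ref{thm:necessary} gives (S2)$\Rightarrow$(S1) and (I2)$\Rightarrow$(I1). It remains to construct the sets. Let $D=1/v\ne d$ and $0<A<(\sqrt D-\sqrt d)^2$.

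If $Dm(\{e\})=1$, then $(k_x)_{x\in G}$ is a tight frame with bound $D$. Hence $d<D$, and $\Lambda=G$ works. So assume that $Dm(\{e\})<1$.

Let $P$, $n$ and $W$ be given by Proposition \ref{prop:tight}, for a value of $\eta$ that is specified below in terms of $d,D,A$. Every subset of $P$ has Bessel bound $B=4n_0$, which depends only on $d,D,A$. We apply Theorem \ref{thm:round} on the transversal of $P$, with
\[
r=N,\quad\delta=1/N,\quad V_1=V_2=0,\quad V_j=V_{w_j}\ (j\ge3),\quad b_j=16^{-j},\quad\kappa_j=2^{-j}\ (j\ge1).
\]
The remaining data will not depend on $N$, and will satisfy
\begin{equation}\label{eq:strict}
t+\bar u(1-\bar u)b_0/\rho<\bar u .
\end{equation}
Thus \eqref{eq:hyp} holds for a fixed small $\alpha$. Denote the resulting set by $Z_N$.

\textbf{Step 1: The case $D>d$.}
Choose $\eta$ with $\eta D\le(\sqrt D-\sqrt d)^2-A$. Take $V_0=V_{k_e}$, $b_0=d$ and
\[
t=1-\frac Dn,\qquad1-\bar u=\frac{\sqrt D(\sqrt D-\sqrt d)}n,\qquad\rho=\sqrt d(\sqrt D-\sqrt d).
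\]
Then $t+(1-\bar u)d/\rho=\bar u$, which implies \eqref{eq:strict}. Put $P_N=P_{\Omega_0\setminus Z_N}$. By \eqref{eq:sharp} and Lemma \ref{lem:transfer}(iii), for $f\in\Hi_0$,
\[
\Sigma_{P_N}|f|^2\ge(1-\bar u)\Sigma_P|f|^2-\rho\|f\|^2-o(1)\ge\big((\sqrt D-\sqrt d)^2-\eta D\big)\|f\|^2-o(1).
\]
Let $P'$ be a subsequential limit in law of $P_N$. By Lemma \ref{lem:limit}(ii), $(k_x)_{x\in P'}$ is almost surely a frame with bounds $A,B$.

\textbf{Step 2: The case $D<d$.}
Put $\bar u=\sqrt{D/d}$. Since $A<d(1-\bar u)^2$, we can choose $\eta$ with
\[
\bar u\Big(d-\frac A{1-\bar u}\Big)>(1+\eta)D .
\]
Let $\Gamma=V_{k_e}^2$ be the Gram matrix of $(k_x)_{x\in P}$, and let $n'=(1+\eta)n$. Then $\Gamma\le n'$, and in particular $d\le n'$. Take
\[
V_0=(n'-\Gamma)^{1/2},\qquad b_0=n'-d,\qquad t=D/n,\qquad\rho=(1-\bar u)n'-A>0 .
\]
Condition \eqref{eq:strict} holds because
\[
\bar u-\frac{\bar u(1-\bar u)b_0}\rho=\frac{\bar u((1-\bar u)d-A)}{\rho}\ge\frac{\bar u}{n'}\Big(d-\frac A{1-\bar u}\Big)>t .
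\]
By \eqref{eq:sharp}, $V_0\one_{Z_N}V_0\le_\delta n'-A$. Conjugating with the partial isometry in the polar decomposition of $V_0\one_{Z_N}$ gives $\one_{Z_N}V_0^2\one_{Z_N}\le_\delta(n'-A)\one_{Z_N}$. In other words,
\[
\one_{Z_N}\Gamma\one_{Z_N}\ge A\one_{Z_N}-T_N,\qquad T_N\ge0,\quad\tau(T_N)\le1/N .
\]
Put $P_N=P_{Z_N}$, and let $O$ be precompact and open. The norm of the compression of $T_N$ to $\ell^2(P\cap O)$ is at most its trace. By \eqref{eq:palm}, that trace has expectation at most $m(O)/N$. So $(k_x)_{x\in P_N\cap O}$ has lower Riesz bound $A-o(1)$. Let $P'$ be a subsequential limit in law. By Lemma \ref{lem:limit}(ii) and (iii), $(k_x)_{x\in P'}$ is almost surely a Riesz sequence with bounds $A,B$. In particular, $P'$ is a set of interpolation.

\textbf{Step 3: The covolume.}
In both cases, \eqref{eq:crude} and Lemma \ref{lem:transfer}(iii) give, for each $j\ge3$,
\[
\Big|\Sigma_{P_N}\varphi_j-\frac Dn\Sigma_P\varphi_j\Big|\le2^{-j}\Sigma_P\varphi_j+10^6\alpha^{-4}4^{-j}+o(1).
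\]
By Proposition \ref{prop:tight} and Lemma \ref{lem:limit}(i), there is a constant $C'$ such that almost surely
\begin{equation}\label{eq:balanced}
|\Sigma_{P'}\varphi_j-D|\le C'2^{-j},\qquad j\ge3 .
\end{equation}
Choose an ergodic component $\mu'$ of the law of $P'$ for which \eqref{eq:balanced} and the frame or Riesz bounds still hold almost surely. Since $\mathcal S_W$ is second-countable, $\mu'$-almost every $\Lambda$ satisfies $\Omega(\Lambda)=\operatorname{supp}\mu'$. In particular, its hull carries an invariant probability measure.

Condition \eqref{eq:balanced} is closed in $\mathcal S_W$, so it holds for every element of $\Omega(\Lambda)$. For large $j$ it excludes the empty set. Hence $\Lambda$ is relatively dense, and so a Delone set. Finally, integrate \eqref{eq:balanced} against any invariant probability measure on $\Omega(\Lambda)$. As $\int\varphi_j\,dx=1$, the density of that measure differs from $D$ by at most $C'2^{-j}$ for all $j$. It therefore equals $D$. Thus $\mu'$ has covolume $v$, and $\covol_-(\Lambda)=\covol_+(\Lambda)=v$.
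\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Coherent systems}

Let $\pi$ be a $\sigma$-projective discrete series representation of $G$ with formal dimension $d_\pi$, and let $\xi$ be a nonzero vector. By the orthogonality relations, the matrix coefficients $\langle\,\cdot\,,\pi(\cdot)\xi\rangle$ form a space satisfying (a) and (b), with $d=d_\pi$. Its kernels correspond unitarily to the vectors $\sqrt{d_\pi}\,\pi(x)\xi/\|\xi\|$. Theorem \ref{thm:main} gives the following.

\begin{corollary}
Let $G$ be noncompact, let $\xi$ be any nonzero vector, and let $v>0$ satisfy $v\ge m(\{e\})$ and $d_\pi v\ne1$. There is a Delone set $\Lambda$ with $\covol_-(\Lambda)=\covol_+(\Lambda)=v$ such that $\pi(\Lambda)\xi$ is a frame if $d_\pi v<1$, and a Riesz sequence if $d_\pi v>1$.
\end{corollary}

This applies to every vector in every discrete series representation of $SL(2,\R)$, and more generally of a noncompact real or $p$-adic semisimple group.

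\begin{remark}\label{rem:loc}
Condition (c) cannot simply be deleted from the first implication in \eqref{eq:ER}. Belti\c{t}\u{a} and van Velthoven \cite[Theorem 1.2]{BeV} found coherent frames $\pi(\Lambda_0)\xi$ on unimodular solvable Lie groups for which $\Lambda_0$ has lower Beurling density zero. Such a set has arbitrarily large holes. Given $v>1/d_\pi$, let $\pi(\Lambda_1)\xi$ be a Riesz sequence as in the corollary. Then $\pi(\Lambda_0\cup\Lambda_1)\xi$ is a frame. Translating into the holes of $\Lambda_0$ shows that $\Omega(\Lambda_0\cup\Lambda_1)$ meets $\Omega(\Lambda_1)$. By amenability, the intersection carries an invariant probability measure. Hence $\covol_+(\Lambda_0\cup\Lambda_1)\ge v$, and $v$ can be arbitrarily large.
\end{remark}

\subsection{Amenable groups and Paley--Wiener spaces}

For a Delone set in an amenable unimodular group, the Beurling densities satisfy $D^\mp(\Lambda)=1/\covol_\pm(\Lambda)$ by \cite[Theorem 1.2]{ER}. Theorem \ref{thm:main} therefore yields:

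\begin{corollary}
Let $G$ be noncompact and amenable, and let $\Hi$ satisfy \textup{(a)} and \textup{(b)}. For every $D>0$ with $D\ne d$ and $Dm(\{e\})\le1$ there is a Delone set $\Lambda$ with $D^-(\Lambda)=D^+(\Lambda)=D$ which is sampling if $D>d$ and interpolating if $D<d$.
\end{corollary}

For abelian $G$ this covers the space of $L^2$-functions with Fourier transform supported in a Borel set $S\subseteq\widehat G$ of finite positive measure. Here $d=\widehat m(S)$, and $S$ need not be relatively compact.

\end{document}
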